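\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Rbb{\mathbb{R}}
\def\Zbb{\mathbb{Z}}
\def\Wcal{\mathcal{W}}
\def\Ra{\Rightarrow}
\def\setm{\setminus}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Zonotopes whose projections have only coherent tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The zonotopal tilings of a zonotope form a poset under refinement. The coherent tilings make up the face lattice of a fiber polytope, and the zonotope is called all-coherent if it has no other tilings. This property was previously understood in dimensions two and three. We classify, in every dimension, the zonotopes that are all-coherent together with all of their projections along faces. They are assembled from two infinite families and four sporadic examples, and they are recognized by their minors with at most nine generators. For unimodular zonotopes the condition on projections is automatic, and all-coherence is equivalent to the absence of six minors. Within the classification, the discriminantal arrangement is free exactly when no sporadic example occurs.
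\end{abstract}

\section{Introduction}

We study when the tilings of a zonotope can be identified with the faces of a polytope. For example, a regular octagon has eight rhombic tilings, and they are the vertices of an octagon whose edges are the flips. A regular $12$-gon behaves differently, since some of its rhombic tilings cannot be seen by looking at a three-dimensional zonotope from above.

Let $Z\subseteq\Rbb^d$ be a full-dimensional zonotope with $n$ generators, regarded as the image of the cube $[0,1]^n$. Its \emph{tilings} are the subdivisions by images of faces of the cube. The \emph{coherent} (or \emph{regular}) tilings are those obtained by lifting the generators to $\Rbb^{d+1}$ and projecting the lower faces. They correspond to the faces of the fiber polytope of Billera and Sturmfels \cite{BS}, whose dimension is the \emph{corank} $n-d$. The normal fan of this polytope is cut out by the \emph{discriminantal arrangement} of $Z$. We call $Z$ \emph{all-coherent} if each of its tilings is coherent.

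Edman, Jiradilok, Liu, and McConville \cite[Question 1.1]{EJLM} asked which projections of polytopes induce only coherent subdivisions, and they settled the case of a zonotope mapping generically to a segment. We take up the other extreme among projections of zonotopes, where the source is a cube and the image is arbitrary.

\begin{question}\label{ques_main}
Which zonotopes are all-coherent?
\end{question}

Deleting generators preserves all-coherence. Projecting along a face does not; see Example~\ref{ex_nonfano}. A \emph{minor} of $Z$ is a zonotope obtained by these two operations. We say that $Z$ is \emph{crowded} if some subset of its generators has corank three and has a Gale dual which, drawn in the projective plane, consists of at least seven distinct points with at least three of them off every line. Our main result answers Question~\ref{ques_main} for every zonotope that is not crowded, and it determines the largest minor-closed class of all-coherent zonotopes.

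\begin{theorem}\label{thm_main}
For a zonotope $Z$ of any dimension, the following are equivalent.
\begin{enumerate}
\item\label{m1} $Z$ and all of its projections along faces are all-coherent.
\item\label{m2} Every minor of $Z$ with at most nine generators is all-coherent.
\item\label{m3} $Z$ is all-coherent and is not crowded.
\item\label{m4} Every connected component of the Gale dual of $Z$ is in the list given in Section~\ref{sec_families}.
\end{enumerate}
\end{theorem}

The list consists of wheels and whirls whose rim elements are replaced by outerplanar graphs, lines with one point so replaced, and four sporadic configurations. We show in Section~\ref{sec_families} that these are all-coherent. Section~\ref{sec_obstructions} collects small obstructions, and Section~\ref{sec_classification} shows that nothing else avoids them.

Unimodular zonotopes, which include all graphical zonotopes, are never crowded. For them we obtain an unconditional answer.

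\begin{corollary}\label{cor_unimodular}
A unimodular zonotope is all-coherent if and only if the matroid of its generators has no minor isomorphic to the cycle matroid of one of six graphs: $K_{3,3}$; $K_5$ minus an edge; $K_4$ with a triangle doubled; $K_4$ with two disjoint edges doubled; a $4$-cycle with every edge doubled; a triangle with every edge tripled.
\end{corollary}

Arbo and Proudfoot \cite{AP} attach a hypertoric variety to each tiling, and it is projective over its affinization exactly when the tiling is coherent. So Corollary~\ref{cor_unimodular} also says for which unimodular zonotopes their construction gives only projective examples.

Question~\ref{ques_main} was answered for $d=2$ by Edelman and Reiner \cite{ER}, and Bailey \cite{BaileyThesis,Bailey} treated $d=3$. A crowded zonotope has dimension at least four, so Theorem~\ref{thm_main} covers these dimensions entirely; we claim no novelty there. These authors noticed that all-coherence often comes with a free discriminantal arrangement and a product formula for the number of tilings. It is remarked in \cite{EJLM} that no direct link was known. The classification provides one.

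\begin{corollary}\label{cor_free}
Suppose $Z$ satisfies the conditions of Theorem~\ref{thm_main}. Its discriminantal arrangement is free if and only if no component of its Gale dual is sporadic. The number of tilings of $Z$ by parallelotopes is given by the product formulas in Section~\ref{subsec_consequences}.
\end{corollary}

We do not classify the crowded all-coherent zonotopes. They exist, and they are the part of Question~\ref{ques_main} that remains open.

\section{Tilings and oriented matroids}\label{sec_prelim}

In this section, we translate coherence into the language of Gale duals. Our references are \cite{BLSWZ} for oriented matroids and \cite{Oxley} for matroids.

\subsection{Signatures}

Let $k=n-d$. A \emph{Gale dual} of $Z$ is a list $W=(w_1,\ldots,w_n)$ spanning $\Rbb^k$ such that the linear dependences among the generators of $Z$ are the vectors $(x(w_1),\ldots,x(w_n))$ for $x\in(\Rbb^k)^*$. Deleting a generator of $Z$ contracts an element of $W$, and projecting along a generator deletes an element of $W$. From now on we work with $W$.

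A \emph{cocircuit} is a nonzero functional, up to positive scaling, whose kernel is spanned by elements of $W$. These kernels form the discriminantal arrangement. When counting cocircuits, we identify $x$ with $-x$. A \emph{pencil} is the annihilator of a subspace of dimension $k-2$ spanned by elements of $W$. It is \emph{special} if it contains at least three cocircuits.

A \emph{signature} is an odd function $\sigma$ from cocircuits to $\{+,-,0\}$ which on each pencil has the form $x\mapsto\sgn x(p)$, for a vector $p$ depending on the pencil. Only special pencils impose a condition. The signature is \emph{coherent} if one vector $p$ serves for all cocircuits, and it is \emph{fine} if it is nowhere zero.

By a theorem of Las Vergnas, signatures are the single-element extensions of the oriented matroid of $W$ \cite[Theorem 7.1.8]{BLSWZ}. By the Bohne--Dress theorem \cite{RGZ,Reiner}, they correspond to the tilings of $Z$. Coherent signatures give coherent tilings, and fine signatures give tilings by parallelotopes. We therefore call $W$ \emph{all-coherent} if each of its signatures is coherent.

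This property is unaffected by rescaling vectors and by inserting zero or repeated vectors. A direct sum has it if and only if each summand does. Moreover, \emph{it depends only on the oriented matroid of $W$}, because it holds exactly when the poset of nontrivial tilings is a sphere of dimension $k-1$ \cite[Theorem 2.1]{EJLM}. We will often move vectors into a convenient position without changing the oriented matroid.

When $k=3$, we draw $W$ in the projective plane. The cocircuits are then the \emph{connecting lines}, and the pencils are the points of $W$.

\begin{lemma}\label{lem_contract}
If $W$ is all-coherent, then so is every contraction $W/e$.
\end{lemma}

\begin{proof}
The cocircuits of $W/e$ are those of $W$ that vanish on $e$. Extend a signature $\sigma$ of $W/e$ by setting $\sigma(x)=\sgn x(e)$ when $x(e)\neq0$. On a pencil that does not annihilate $e$, the extension is given by a small perturbation of $e$, so it is a signature of $W$. A vector realizing it also realizes $\sigma$.
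\end{proof}

The next two lemmas are the analogues for tilings of \cite[Corollary 4.2]{EJLM} and of the test in \cite[Proposition 4.5]{EJLM}.

\begin{lemma}\label{lem_fine}
If every fine signature of $W$ is coherent, then $W$ is all-coherent.
\end{lemma}

\begin{proof}
Let $\sigma$ be a signature. Let $K$ be the open convex cone of vectors having the prescribed sign on every cocircuit with $\sigma(x)\neq0$, and let $X$ be the common kernel of the other cocircuits. For a generic vector $v$, replacing each zero value $\sigma(x)$ by $\sgn x(v)$ gives a fine signature. Let $p_v\in K$ realize it.

If $K\cap X=\emptyset$, then some functional $\psi$ vanishes on $X$ and is positive on $K$. Write $\psi=\sum c_ix_i$ with $x_i$ independent cocircuits satisfying $\sigma(x_i)=0$. Choose $v$ with $c_ix_i(v)\le0$ for all $i$. Then $\psi(p_v)\le0$, a contradiction. Hence $K\cap X$ is nonempty, and its points realize $\sigma$.
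\end{proof}

\begin{lemma}\label{lem_test}
In each of the following situations, $W$ is not all-coherent.
\begin{enumerate}
\item\label{t1} A subspace $U\subseteq(\Rbb^k)^*$ contains a cocircuit $x$ that is a linear combination of the other cocircuits in $U$, and no special pencil contained in $U$ contains $x$.
\item\label{t2} Some $p\neq0$ is annihilated by at least $k$ cocircuits, but by no special pencil.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{t1}), take the signature of a generic vector $p$ annihilated by $U$, and change its values on $\pm x$ from $0$ to $\pm$. A special pencil containing $x$ meets $U$ only in the line through $x$, so on it the new function is given by a perturbation of $p$. Thus we have a signature. It vanishes on the other cocircuits in $U$ but not on $x$, so it is incoherent. For (\ref{t2}), apply (\ref{t1}) to the annihilator of $p$.
\end{proof}

The last condition in (\ref{t2}) holds if any three of the cocircuits vanishing on $p$ are independent. In rank three, (\ref{t2}) applies whenever three connecting lines meet at a point not in $W$.

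\subsection{Unfolding}

Let $f$ be an element of a configuration $N$ that is neither zero nor a coloop. To \emph{unfold} $f$ into a \emph{path of length $m$}, enlarge the ambient space by $m-1$ dimensions and replace $f$ by vectors $f_1,\ldots,f_m$ that sum to $f$ and span the new space modulo the old one. Then add any family of \emph{chords} $f_i+\cdots+f_j$ whose index intervals are pairwise nested or disjoint. In other words, we glue an outerplanar graph to $N$ along $f$. An unfolding without chords replaces a generator of the zonotope by $m$ parallel copies. To \emph{subdivide} $f$ is to unfold it with $m=2$ and no chord.

\begin{lemma}\label{lem_chords}
Subdivide $f$ into $f_1,f_2$, so that contracting either one gives back $N$.
\begin{enumerate}
\item\label{c1} The cocircuits are the lifts of those of $N$ that vanish on $f_1$ or on $f_2$, and one more cocircuit $\zeta$ that vanishes on $N$. A special pencil either is such a lift of a special pencil of $N$, or is spanned by the two lifts of a cocircuit $x$ with $x(f)\ne0$, in which case it contains $\zeta$.
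\item\label{c2} In any unfolding, the chords do not affect the cocircuits or the special pencils. In particular, they do not affect all-coherence.
\end{enumerate}
\end{lemma}

\begin{proof}
Cocircuits and pencils that annihilate $f_1$ or $f_2$ come from the corresponding contraction. Any other cocircuit has kernel spanned by elements of $N$, so it is $\zeta$. Any other pencil annihilates a hyperplane $H$ of $N$. It contains exactly two cocircuits if $f\in H$. If $f\notin H$, it contains $\zeta$ and the two lifts of the cocircuit with kernel $H$. This proves (\ref{c1}).

The same description holds if $f$ is kept as a chord, and it depends only on $f$ and on the cocircuits and special pencils of $N$. Every unfolding results from a sequence of such splittings, each keeping or discarding the vector that is split. So (\ref{c2}) follows by induction.
\end{proof}

\section{All-coherent families}\label{sec_families}

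We now give the list. Configurations are taken up to linear isomorphism, rescaling, and zero or repeated vectors. A graph stands for the configuration of vectors $e_i-e_j$ indexed by its edges, and $K_5^-$ is $K_5$ minus an edge.

For $l\ge1$ and $q\neq0$, let $u_0,\ldots,u_{l-1}$ be a basis and put $u_l=qu_0$. The configuration $\Wcal_l(q)$ consists of the \emph{spokes} $u_0,\ldots,u_{l-1}$ and the \emph{rim} vectors $r_s=u_s-u_{s-1}$ for $1\le s\le l$. For $l\ge3$ it is a wheel if $q=1$ and a whirl otherwise. Every real representation of a wheel or whirl has this form. Reversing the spokes exchanges $q$ and $1/q$.

The matroid $Q_6$ consists of two three-point lines $\{o,a,b\}$ and $\{o,a',b'\}$ and a free point $z$. Send $o$ and $z$ to infinity in the horizontal and vertical directions, so that
\[a=(\alpha,0),\quad b=(\beta,0),\quad a'=(\alpha',1),\quad b'=(\beta',1),\qquad \alpha<\beta,\ \alpha'<\beta'.\]
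Up to reorientation, the oriented matroid depends only on the order of $\alpha,\beta,\alpha',\beta'$. We call it \emph{nested} if one of the intervals $[\alpha,\beta]$, $[\alpha',\beta']$ contains the other.

A configuration is \emph{listed} if it has one of the following types.
\begin{enumerate}
\item[(I)] $\Wcal_l(q)$ with $q\ge1$ and $(l,q)\ne(1,1)$, with its rim vectors unfolded arbitrarily.
\item[(II)] A line with at least three points, one of which is unfolded arbitrarily.
\item[(III)] One of the \emph{sporadic} configurations $U_{3,5}$, nested $Q_6$, $K_5$, $K_5^-$.
\end{enumerate}
Type (I) with $l=1$ gives exactly the $2$-connected outerplanar graphs, along with a single edge.

\subsection{Wheels and whirls}\label{subsec_wheels}

Consider a configuration of type (I) in which $r_s$ is unfolded into a path of length $m_s$. By Lemma~\ref{lem_chords} we may discard the chords. Let $m=\sum m_s$, and number the path vectors $f_1,\ldots,f_m$ consecutively around the rim. Put $c_0=u_0$ and $c_i=c_{i-1}+f_i$. Then $c_0,\ldots,c_{m-1}$ is a basis containing the spokes, and $c_m=qc_0$. Write $i\prec j$ if the path containing $f_i$ comes before the path containing $f_j$, that is, if some spoke $c_s$ has $i\le s<j$.

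The path vectors on which a cocircuit is nonzero cut the cycle $c_0,\ldots,c_{m-1}$ into arcs. A cocircuit is determined up to scale by the elements it annihilates. So it is nonzero on just one arc, and any other arc contains a spoke. Write a vector as $p=\sum t_if_i$ if $q>1$, and as $p=\sum t_if_i+tu_0$ if $q=1$. As functions of $p$, the cocircuits are
\begin{equation}\label{eq_forms}
\begin{array}{llll}
q>1:&\quad t_i,&\quad t_i-t_j,&\quad y_{ij}=t_i-qt_j\quad(i\prec j);\\
q=1:&\quad t,&\quad t_i-t_j,&\quad y_{ij}=t_i-t_j-t\quad(i\prec j).
\end{array}
\end{equation}
We use two kinds of pencils. Those of the first kind annihilate all but two path vectors. Those of the second kind annihilate a spoke and all but three path vectors.

\begin{proposition}\label{prop_wheel}
Configurations of type (I) are all-coherent.
\end{proposition}

For $q=1$ and all $m_s=1$, this amounts to Shi's description of sign types in type $A$ \cite{Shi}. The choice of numbers in the proof is the usual representation of a semiorder \cite{SS}.

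\begin{proof}
By Lemma~\ref{lem_fine}, it suffices to realize a fine signature $\sigma$. If $q=1$, we may assume $\sigma(t)=+$, and we let $J$ be the set of all indices. If $q>1$, let $J=\{i:\sigma(t_i)=+\}$. Write $i\rhd j$ if $\sigma(t_i-t_j)=+$. The pencils of the second kind at $u_0$ show that $\rhd$ is a total order. Let $R$ be the set of pairs $i\prec j$ in $J$ with $\sigma(y_{ij})=+$.

The pencils of the first kind show that $i\rhd j$ for all $(i,j)\in R$. Next, we have $y_{i'j}=y_{ij}+(t_{i'}-t_i)$ and $y_{ij'}=y_{ij}+q(t_j-t_{j'})$. Each of these relations lies in a pencil of the second kind. Hence, for $(i,j)\in R$ and $i',j'\in J$,
\begin{equation}\label{eq_moves}
i'\unrhd i,\ i'\prec j\ \Ra\ (i',j)\in R,\qquad\quad j\unrhd j',\ i\prec j'\ \Ra\ (i,j')\in R.
\end{equation}
Let $R^*$ be the set of pairs $(i',j')$ in $J$ such that $i'\unrhd i$ and $j\unrhd j'$ for some $(i,j)\in R$. If such a pair has $i'\prec j'$, then it lies in $R$. Indeed, $i\prec j$ and $i'\prec j'$ together imply $i'\prec j$ or $i\prec j'$, and in either case we apply (\ref{eq_moves}) twice.

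We now choose real numbers $\tau_i$ for $i\in J$, increasing along $\rhd$, such that $\tau_i-\tau_j>1$ for $(i,j)\in R^*$ and $\tau_i-\tau_j<1$ for all other pairs. Choose them from the bottom up. The number $\tau_i$ must exceed all earlier $\tau_{i'}$ and all $\tau_j+1$ with $(i,j)\in R^*$. It must be less than $\tau_h+1$ for each earlier $h$ with $(i,h)\notin R^*$. These bounds are compatible, because such an $h$ satisfies $h\rhd j$ and $(i',h)\notin R^*$.

If $q=1$, then $t=1$ and $t_i=\tau_i$ realize $\sigma$. If $q>1$, put $t_i=q^{\tau_i}$ for $i\in J$. For the remaining indices, apply the same construction to $-\sigma$ and negate the result. The sign of a cocircuit involving one index of each sort is forced by a pencil of the first kind, so it is also correct.
\end{proof}

\subsection{Lines}

\begin{proposition}\label{prop_line}
Configurations of type (II) are all-coherent.
\end{proposition}

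\begin{proof}
Let the line consist of $f$ and the vectors $g+cf$ for $c\in C$, and unfold $f$ into $f_1,\ldots,f_m$ without chords. For $p=\sum t_if_i+tg$, the cocircuits are
\begin{equation}\label{eq_line}
t,\qquad t_i-t_j,\qquad t_i-ct\quad(c\in C).
\end{equation}
The differences among any three of the symbols $t_i$, $ct$ lie in a pencil. So a fine signature with $\sigma(t)=+$ totally orders these symbols, extending the natural order of $C$. Set $t=1$ and choose the $t_i$ accordingly.
\end{proof}

\subsection{Sporadic examples}

We use the theorem of Goodman and Pollack \cite{GP} that every oriented matroid of rank three on at most eight elements is realizable.

\begin{proposition}\label{prop_sporadic}
The four sporadic configurations are all-coherent.
\end{proposition}

\begin{proof}
Let $W$ be $U_{3,5}$ or nested $Q_6$. By \cite{GP}, each signature is coherent for some realization of the oriented matroid of $W$. Up to linear maps and positive rescaling, these realizations form a connected family. For $U_{3,5}$, fix four points and move the fifth in a convex cell. For $Q_6$, use the coordinates above.

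In no realization do three connecting lines meet outside $W$. Such lines would contain three disjoint pairs of points of $W$. This is impossible for $U_{3,5}$. For $Q_6$ it would make $aa'$ parallel to $bb'$, or $ab'$ parallel to $ba'$, and nestedness excludes both. Therefore the oriented matroid of the discriminantal arrangement is constant along the family. All realizations thus have the same coherent signatures, and $W$ is all-coherent.

For a $2$-connected graph, the cocircuits are the sums $\sum_{i\in S}p_i$, where $S$ and its complement are both connected. A fine signature assigns opposite signs to complementary sets, and it never assigns the same sign to three such sets that partition the vertices. In particular, if $\sigma(i)=\sigma(j)$ and $ij$ is such a set, then $\sigma(ij)$ has the same sign.

For $K_5$, we may assume that at most two vertices are positive. If none is, then the partition $12|34|5$ is entirely negative. If only $1$ is positive, then the partitions $1a|bc|d$ force $\sigma(1a)=+$, and $p=(4,-1,-1,-1,-1)$ realizes $\sigma$. Suppose $1$ and $2$ are positive. The partitions $1a|2b|c$ show that the negative pairs among $1a,2a$ $(a=3,4,5)$ intersect pairwise. Up to symmetry, they are either $13$ and $23$, or the pairs $1a$ with $a$ in some subset $S\subseteq\{3,4,5\}$. In the first case take $p=(3,3,-4,-1,-1)$. In the second, take $p_1=1$, $p_a=-2$ for $a\in S$, $p_a=-2/3$ for the other $a\ge3$, and choose $p_2$ to make the sum zero.

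For $K_5^-$ with missing edge $45$, we extend $\sigma$ to $K_5$ by choosing $\sigma(45)$. If $\sigma(4)=\sigma(5)=\epsilon$, we need $\sigma(45)=\epsilon$. If $\sigma(ij)=\sigma(h)=\epsilon$ with $\{i,j,h\}=\{1,2,3\}$, we need $\sigma(45)=-\epsilon$. A conflict between the two kinds of demand would give the same sign to all parts of $4h|ij|5$. A conflict within the second kind would give, say, $\sigma(12)=\sigma(3)=+$ and $\sigma(13)=\sigma(2)=-$, which is incompatible with either value of $\sigma(1)$. So $\sigma$ extends, and it is coherent.
\end{proof}

\begin{example}\label{ex_nonfano}
The non-Fano configuration of seven points has only one realization up to projective equivalence. By \cite{GP}, it is all-coherent. It is the Gale dual of a crowded four-dimensional zonotope. Deleting one of its points on three three-point lines leaves $M(K_4)$ or a whirl, according to the point; more precisely, it contains $\Wcal_3(-1)$, which is not all-coherent by Lemma~\ref{lem_six} below.
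\end{example}

\subsection{Closure under deletion}

\begin{lemma}\label{lem_delete}
If every component of $W$ is listed, then the same holds after deleting an element.
\end{lemma}

\begin{proof}
Deleting a chord or a repeated vector does no harm. Suppose we delete a vector $e$ of the path that replaces $f$, where the path may have length one. If $e$ is a summand of some chord, let $g$ be the shortest such chord. The other summands of $g$, with the chords among them, split off as an outerplanar direct summand. The rest is an unfolding of $f$ with $g$ as a path vector. If there is no such chord, then the remainder of the path splits off in the same way, and in effect we have deleted $f$.

In type (I), deleting a rim vector leaves an outerplanar graph. Deleting a spoke merges two paths, or leaves an outerplanar graph if $l=1$ or $(l,q)=(2,1)$. In type (II), we are left with a smaller configuration of type (II) or an outerplanar graph. The deletions of $U_{3,5}$ are $4$-cycles. Those of $Q_6$ are $U_{3,5}$, an outerplanar graph, and a four-point line with one point subdivided. Deleting an edge of $K_5$ gives $K_5^-$. Deleting an edge of $K_5^-$ gives $\Wcal_4(1)$, or $\Wcal_3(1)$ with one rim vector unfolded.
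\end{proof}

\section{Obstructions}\label{sec_obstructions}

Since deleting elements of $W$ can destroy all-coherence, it is not enough to find a minor that fails to be all-coherent. We call $W$ \emph{obstructed} if it is not all-coherent and also has a minor with at most nine elements that is not all-coherent. By Lemmas~\ref{lem_contract} and~\ref{lem_chords}, $W$ is obstructed whenever we can reach an obstructed configuration by discarding chords and contracting.

\subsection{Planar configurations}

Recall that $R_6$ consists of two disjoint three-point lines, and that $P_6$ consists of a three-point line and three free points. Call a configuration \emph{bad} if it is $U_{3,6}$, $P_6$, $R_6$, a non-nested $Q_6$, or $\Wcal_3(q)$ with $q<0$.

\begin{lemma}\label{lem_six}
Six distinct points spanning the plane fail to be all-coherent if and only if they are bad. The Gale dual of a bad configuration is bad.
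\end{lemma}

\begin{proof}
The configurations that are not bad are $\Wcal_3(q)$ with $q>0$, nested $Q_6$, and those with four or more collinear points. Their components are listed. For each bad oriented matroid, we give a realization with three connecting lines through a new point.

For $R_6$, use $\{0,1,2\}\times\{0,1\}$ and the vertical lines. For non-nested $Q_6$, we can arrange $\alpha'-\alpha=\beta'-\beta$, and then $aa'$, $bb'$, $oz$ are concurrent. For $\Wcal_3(q)$, move $q$ to $-1$. Then $u_0r_2$, $u_1r_3$, $u_2r_1$ pass through $u_0-u_1+u_2$.

For $P_6$, put the three-point line at infinity and the free points at $(0,0)$, $(1,0)$, $(0,1)$. The side slopes $0,\infty,-1$ of this triangle cut the line at infinity into three arcs. The oriented matroid is determined by the number of points in each arc, which up to symmetry is $(1,1,1)$, $(2,1,0)$ or $(3,0,0)$. These distributions are attained by the directions from the three free points to $(\frac13,\frac13)$, $(2,\frac12)$ and $(2,2)$, respectively.

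For $U_{3,6}$, the dual line arrangement has a triangular region by Levi's theorem. Collapsing it gives an orientation of $P_6$ that differs from ours in just one basis, and this is realizable by \cite{GP}. Realize it with three concurrent lines as above. Now move one of the three collinear points slightly along its line of the concurrent triple, in the direction that restores the sign of that basis.

The five matroids are self-dual. Transposing the matrix of rim vectors shows that the dual of $\Wcal_3(q)$ is $\Wcal_3(q^{\pm1})$. There are three kinds of $Q_6$, according as the two intervals are nested, overlapping or disjoint. The nested one is the only one without a symmetry exchanging its three-point lines. The three-point lines of the dual are $\{z,a,b\}$ and $\{z,a',b'\}$, so duality preserves this property.
\end{proof}

\begin{lemma}\label{lem_seven}
A planar set of at least seven points, with at least three points off every line, has a bad subset.
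\end{lemma}

\begin{proof}
Suppose it has none. First assume that some line contains four of the points. Put that line at infinity, and let $a,b,c$ be points off it. They are not collinear, or we would find $R_6$. So we may take $a=(0,0)$, $b=(1,0)$, $c=(0,1)$. To avoid $P_6$, two of the four points at infinity are side slopes of this triangle, say $0$ and $\infty$. Let $\mu,\mu'$ be the other two slopes.

If $\mu>0$, then in $\{a,b,c,0,\infty,\mu\}$ we can move $\mu$ to $1$. Three connecting lines then meet at $(1,1)$, so this set is bad. Hence $\mu,\mu'<0$. If one of them is $-1$, then the other lies between two side slopes that are both present, and by symmetry we are in the previous case. Otherwise $\{a,b,c,0,\mu,\mu'\}$ and $\{a,b,c,\infty,\mu,\mu'\}$ are copies of $Q_6$. The first is nested only if $\mu,\mu'<-1$, and the second only if $\mu,\mu'>-1$. This is a contradiction.

So every line has at most three points, and we may assume there are exactly seven points. Any two three-point lines share a point, since there is no $R_6$. Every point is missed by two of them, since there is no $U_{3,6}$ or $P_6$. Hence there are at least four three-point lines. We can choose four with no three concurrent. Indeed, if three pass through one point, take two lines missing that point, together with the two of the first three that avoid their intersection.

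The six intersection points form $K_4$. Write them as $ij=e_i-e_j$ in the space $p_1+\cdots+p_4=0$. The seventh point $v$ has no zero coordinate, since the three-point lines of $K_4$ are $p_i=0$. Up to symmetry there are two sign patterns for $v$.

If $v$ has signs $(+,+,+,-)$, delete $12$. The remaining points of $K_4$ have connecting lines $p_i=0$, $p_1+p_3=0$ and $p_1+p_4=0$. We can move $v$ to $(1,1,1,-3)$ without crossing these. Then the line through $v$ and $34$ meets the last two lines at $(1,1,-1,-1)$.

If $v$ has signs $(+,+,-,-)$, delete $14$. The connecting lines are $p_i=0$, $p_1+p_2=0$ and $p_1+p_3=0$. We can move $v$ to a point $(\lambda,\nu,-\nu,-\lambda)$ with $\lambda,\nu>0$ and the same sign of $p_1+p_3$. Then the line through $v$ and $23$ meets $p_2=0$ and $p_3=0$ at the deleted point.

In both cases we have a bad subset by Lemma~\ref{lem_six}.
\end{proof}

\subsection{Subdivisions and regular configurations}

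\begin{lemma}\label{lem_small}
The following configurations are obstructed.
\begin{enumerate}
\item\label{s1} $U_{4,6}$.
\item\label{s2} $U_{3,5}$ or nested $Q_6$ with any element subdivided, and $\Wcal_3(q)$ for $q>1$ with a spoke subdivided.
\item\label{s3} A line with at least four points, two of which are subdivided, unless there are exactly four points and these two are adjacent on the projective line.
\item\label{s4} Three parallel vectors, each unfolded into a path of length three, and $K_4$ with the three edges at a vertex subdivided.
\item\label{s5} Any graph with a minor that is the triangular prism or $K_4$ with two disjoint edges subdivided.
\item\label{s6} Any regular configuration with an $M^*(K_{3,3})$ minor.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{s1}) The zonotope is a $12$-gon. A vector $p$ corresponds to an arrangement of six lines with given distinct directions, up to translation. A cocircuit vanishes on $p$ when a certain three lines are concurrent, and a pencil does when four are. The six lines through four generic points have four triple points and no quadruple point. Apply Lemma~\ref{lem_test}(\ref{t2}).

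(\ref{s2}) Let $N$ be the planar configuration and $f$ the element to be subdivided. It suffices to realize $N$ with two distinct points $p',p''\notin N$ that are collinear with $f$, each lying on two connecting lines that avoid $f$. Indeed, scale them so that $p'-p''=\lambda f$, and put $p=p''+\lambda f_1$. Then $p$ projects to $p''$ modulo $f_1$ and to $p'$ modulo $f_2$, and $\zeta(p)\ne0$. By Lemma~\ref{lem_chords}(\ref{c1}), $p$ is annihilated by four cocircuits and by no special pencil, so Lemma~\ref{lem_test}(\ref{t2}) applies.

For $U_{3,5}$, take a regular pentagon $f,1,2,3,4$ and the points $13\cap24$ and $12\cap34$. For the whirl, take $q=2$ and $f=u_0$, with
\[p'=2u_1-u_2=2r_1+r_3,\qquad p''=2r_1-u_2=-2r_2-r_3,\qquad p'-p''=2u_0.\]
For $Q_6$, take $\alpha=0$, $\beta=6$, $\beta'=4$. By symmetry there are four cases, shown below. In the third row $p''$ is the point at infinity of slope $-1/2$.
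\[
\begin{array}{c|c|l|l}
f&\alpha'&p'&p''\\\hline
z&2&aa'\cap bb'=(3,3/2)&ab'\cap ba'=(3,3/4)\\
o&2&za'\cap ab'=(2,1/2)&zb'\cap ba'=(4,1/2)\\
a'&2&ab\cap zb'=(4,0)&oz\cap bb'\\
a&3&a'b'\cap zb=(6,1)&zb'\cap ba'=(4,2/3)
\end{array}
\]

(\ref{s3}) Let $f,g$ be subdivided, and let the other points be $cf+g$ for $c\in C$. For $p=s_1f_1+s_2f_2+t_1g_1+t_2g_2$, the cocircuits are $s_i$, $t_j$, $s_1-s_2$, $t_1-t_2$ and $s_i-ct_j$. By hypothesis, $C$ has elements of both signs or three elements of the same sign. After moving points, and possibly negating $g$, we may assume $\{1,-1\}\subseteq C$ or $\{1,2,4\}\subseteq C$. Take $(s_1,s_2,t_1,t_2)=(1,-1,1,-1)$ or $(2,4,1,2)$, respectively. Exactly four cocircuits vanish, and any three of them are independent. The argument also applies after the unused points are deleted, which leaves at most seven elements.

(\ref{s4}) In the first configuration $k=7$. For $p=\sum t_{ia}f_{ia}$, the cocircuits are $t_{ia}-t_{ib}$ and $t_{1a}+t_{2b}+t_{3c}$. At $t_{ia}=a-2$, exactly seven of them vanish. In the second configuration $k=6$, and the six subdivision vectors form a basis. The cocircuits are $t_{i1}-t_{i2}$ and the sums of variables $t_{ia}$ with distinct first indices. At $t_{ia}=(-1)^a$, the vanishing ones are the six sums $t_{i1}+t_{j2}$ with $i\ne j$. In both cases any three vanishing cocircuits are independent.

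(\ref{s5}) After contraction, the graph has six vertices and contains the given minor as a spanning subgraph. The vertices can be grouped into three pairs so that every transversal triple is connected. For the prism, take a perfect matching of its complement, which is a hexagon. For the subdivided $K_4$, take the ends of each subdivided edge, and the two new vertices.

View functionals as functions on the vertices modulo constants. Let $U$ be the three-dimensional space of functions having equal sums on the three pairs. Cocircuits are indicator functions, so those in $U$ are exactly the four splittings into transversals. They are dependent, and any three are independent. Apply Lemma~\ref{lem_test}(\ref{t1}).

(\ref{s6}) Contract to rank four, keeping $M^*(K_{3,3})$ as a spanning subset, and scale the vectors to be totally unimodular. Each cocircuit then has a multiple with all values in $\{0,\pm1\}$. The cocircuits of $M^*(K_{3,3})$ are the cycles of $K_{3,3}$, which are the differences of two $3\times3$ permutation matrices. Let $A_1,A_2,A_3$ be the even permutation matrices and $B_1,B_2,B_3$ the odd ones, so that $\sum A_i=\sum B_j$.

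The three cocircuits $A_i-A_j$ span a plane $U$. Suppose $U$ annihilates an element $w$ of the configuration. The integers $(B_j-A_1)(w)$ have sum zero and differ by at most one, so they all vanish. Thus $w=0$. Hence $U$ is not a pencil, and Lemma~\ref{lem_test}(\ref{t1}) applies.

In (\ref{s5}) and (\ref{s6}), the argument applies as well to the minor itself, which has at most nine elements.
\end{proof}

\subsection{Two-sums}

Let $f$ be an element of a connected configuration $N$ with at least two elements. We call $(N,f)$ \emph{rich} if $N$ has a minor containing $f$ that is either $U_{2,4}$ or a union of two triangles meeting exactly in $f$, of rank three.

We use three standard facts. If a connected matroid has a $U_{2,4}$ minor, then each element lies in one (Bixby; see \cite[Chapter 12]{Oxley}). The same holds for $M(K_4)$ minors of connected binary matroids \cite{Seymour77}. A connected matroid with neither minor is a series-parallel network \cite{Oxley}.

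\begin{lemma}\label{lem_twosum}
\leavevmode
\begin{enumerate}
\item\label{w1} If $(N,f)$ is not rich, then $N\setm f$ is a path with sum $f$ together with chords, up to rescaling and repeated vectors.
\item\label{w2} A $2$-sum of two rich configurations along $f$ is obstructed.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{w1}) Every edge of $K_4$ lies in two triangles. So by the facts above, $N\setm f$ is a two-terminal series-parallel network. Induct on its construction. A series connection of two paths with chords is again one. In a parallel connection, one of the two paths has length one, as otherwise $(N,f)$ is rich. That path is then a chord of the other.

(\ref{w2}) Contract each side to rank two, keeping a $U_{2,4}$ through $f$, if it is nonbinary. Otherwise contract it to rank three, keeping triangles $f=a+a'=b+b'$. The spans of the two sides meet in the line through $f$. Call a functional \emph{normalized} if its value on $f$ is $1$.

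Each side has normalized cocircuits $y_{00},y_{01},y_{10},y_{11}$ with $y_{00}+y_{11}=y_{01}+y_{10}$. On a side of rank three, let $y_{st}$ have the values $s,t$ on $a,b$. Every normalized cocircuit of such a side takes values in $\{0,1\}$ on $a$ and $b$, since in a binary matroid no cocircuit is nonzero on a whole triangle. On a side of rank two, move the points along the line so that one normalized cocircuit $y_{01}=y_{10}$ is the average of two others.

The normalized cocircuits of the $2$-sum are the pairs of normalized cocircuits of the sides. Let $x_{st}$ be the pair formed by the two functionals $y_{st}$, and let $U$ be their span. Then $x_{00}=x_{01}+x_{10}-x_{11}$.

Suppose a special pencil in $U$ contains $x_{00}$. It contains another normalized cocircuit
\[x=x_{00}+\lambda(x_{10}-x_{00})+\nu(x_{01}-x_{00}).\]
The elements annihilated by the pencil span a subspace of codimension two that misses $f$. By counting dimensions, they span a hyperplane of one side, so $x$ agrees with $x_{00}$ on that side. If that side has rank three, then $\lambda=\nu=0$. If it has rank two, then $\lambda+\nu=0$. In that case either the other side has rank two and $x=x_{00}$ there too, or it has rank three and the values $\lambda,-\lambda$ of $x$ on $a,b$ must both be zero. So $x=x_{00}$ in every case, a contradiction.

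Lemma~\ref{lem_test}(\ref{t1}) now shows that the $2$-sum is not all-coherent. The same argument applies to the $2$-sum of the two small minors, which has at most eight elements.
\end{proof}

\section{Classification}\label{sec_classification}

\subsection{Results from matroid theory}

We rely on the following published theorems.
\begin{enumerate}
\item[(M1)] A connected matroid with at least three elements is a tree of $2$-sums of circuits, parallel classes and $3$-connected matroids (Cunningham and Edmonds; see \cite[Chapter 8]{Oxley}).
\item[(M2)] A $3$-connected nonbinary matroid of rank and corank at least three has a minor that is $U_{3,6}$, $P_6$, $Q_6$ or the whirl of rank three \cite[Chapter 12]{Oxley}.
\item[(M3)] If a $3$-connected matroid that is not a whirl has one of these four as a proper minor, then it has a $3$-connected minor that is a single-element extension or coextension of that one. This is a case of Coullard's form of the Splitter Theorem; see \cite{CO} and \cite[Chapter 12]{Oxley}.
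\item[(M4)] A $3$-connected regular matroid with no $M^*(K_{3,3})$ minor is graphic or is $M^*(K_5)$ \cite{Seymour80}.
\item[(M5)] A simple $3$-connected graph with no prism minor is a wheel, $K_5$ or $K_5^-$, or is obtained from some $K_{3,h}$, $h\geq3$, by adding edges within the class of size three \cite{Dirac}.
\end{enumerate}

\subsection{Classification theorem}

\begin{theorem}\label{thm_structure}
A connected configuration $W$ that is not obstructed and has no bad minor is listed.
\end{theorem}

\begin{proof}
Configurations of rank one are listed, so assume that $W$ has rank at least two.

\begin{claim}
Either $W$ is listed, or it is obtained by unfolding elements of a $3$-connected configuration $N$ with at least four elements.
\end{claim}

\begin{proof}
Decompose $W$ as in (M1). Each edge of the tree expresses $W$ as a $2$-sum, and by Lemma~\ref{lem_twosum}(\ref{w2}) one side is not rich. Direct the edge away from such a side. Some node $N$ has all of its edges pointing toward it. By Lemma~\ref{lem_twosum}(\ref{w1}), $W$ is obtained by unfolding elements of $N$.

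If $N$ is a circuit, then $W$ is outerplanar. Suppose $N$ is a parallel class. At most three of its elements are unfolded into paths of length at least two, since otherwise $W$ is a $2$-sum of rich configurations. The other elements may be regarded as chords. With at most two such paths, $W$ is outerplanar. With three, one of them has length two by Lemma~\ref{lem_small}(\ref{s4}). Its two vectors serve as spokes, and $W$ is of type (I) with $(l,q)=(2,1)$.
\end{proof}

Let $N$ be as in the claim. By discarding chords and contracting, we can shorten any of the paths at will. In particular, $N$ is not obstructed and has no bad minor.

\begin{claim}
$N$ is a line, a sporadic configuration, or $\Wcal_l(q)$ with $l\ge3$ and $q\ge1$.
\end{claim}

\begin{proof}
Suppose $N$ is nonbinary. If it has rank two, it is a line. If it has corank two and rank at least three, then it is $U_{3,5}$, since otherwise it contracts to $U_{4,6}$. So let its rank and corank be at least three.

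A $3$-connected planar configuration has at least three points off every line. By Lemma~\ref{lem_seven}, $N$ has no $3$-connected minor of rank three with seven elements. Since the dual of a bad configuration is bad, it has no such minor of corank three either. By (M2) and (M3), $N$ is a whirl or has six elements. In the latter case it is a whirl or nested $Q_6$. A whirl $\Wcal_l(q)$ contracts to $\Wcal_3(q)$, so $q>0$, and we may take $q>1$.

Suppose $N$ is binary, hence regular. By Lemma~\ref{lem_small}(\ref{s6}) and (M4), it is graphic or is $M^*(K_5)$. The latter contracts to $M^*(K_5^-)$, which is the prism. So $N$ is a graph with no prism minor, by Lemma~\ref{lem_small}(\ref{s5}). It has no $K_{3,3}$ subgraph either, because $K_{3,3}$ minus an edge is $K_4$ with two disjoint edges subdivided. Now (M5) applies.
\end{proof}

It remains to see which elements of $N$ can be unfolded into paths of length at least two. Call these elements \emph{long}.

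If $N$ is $U_{3,5}$ or $Q_6$, then no element is long, by Lemma~\ref{lem_small}(\ref{s2}).

Let $N$ be a line. If at most one point is long, then $W$ has type (II). Otherwise, by Lemma~\ref{lem_small}(\ref{s3}), the line has four points and exactly two of them are long, and these are adjacent. Then $N=\Wcal_2(q)$ for some $q>1$, with the long points as its rim.

Let $N$ be a whirl with $l\geq3$. If a spoke were long, we could contract rim vectors away from it until $l=3$, contradicting Lemma~\ref{lem_small}(\ref{s2}). So $W$ has type (I).

Let $N=K_4$. By Lemma~\ref{lem_small}(\ref{s4}) and (\ref{s5}), the long edges meet pairwise and are not the three edges at a vertex. Hence they lie in a triangle, which we take as the rim.

Finally, a wheel with $l\ge4$ and a subdivided spoke contains a subdivision of $K_4$ in which two disjoint edges are subdivided. To see it, keep only that spoke and its two neighbors, along with the rim. So no spoke of such a wheel is long, and $W$ has type (I). Every edge of $K_5$ or $K_5^-$ is a spoke of a wheel subgraph with $l=4$, so these graphs have no long edges.
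\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(\ref{m4})$\Ra$(\ref{m1}) follows from Propositions~\ref{prop_wheel}, \ref{prop_line} and~\ref{prop_sporadic} together with Lemma~\ref{lem_delete}.

If (\ref{m1}) holds, then every minor is all-coherent by Lemma~\ref{lem_contract}. This gives (\ref{m2}). It also gives (\ref{m3}), because a crowded zonotope has a bad minor in its Gale dual by Lemma~\ref{lem_seven}.

If (\ref{m2}) holds, then no component of $W$ is obstructed or has a bad minor. So (\ref{m4}) follows from Theorem~\ref{thm_structure}.

Assume (\ref{m3}). The components of $W$ are all-coherent, so they are not obstructed. Suppose $W$ has a bad minor. It is a subset of some contraction $W'$ of rank three, and so $W'$ has at least three points off every line. As $Z$ is not crowded, $W'$ has only six distinct points. Thus $W'$ is itself bad, contradicting Lemmas~\ref{lem_contract} and~\ref{lem_six}. Again Theorem~\ref{thm_structure} gives (\ref{m4}).
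\end{proof}

\subsection{Consequences}\label{subsec_consequences}

\begin{proof}[Proof of Corollary~\ref{cor_unimodular}]
A regular matroid of rank three has at most six points, so a unimodular zonotope is not crowded. Hence it is all-coherent if and only if all of its minors are. The duals of the six matroids in the statement are, in order: $M^*(K_{3,3})$; the prism; $K_4$ with the edges at a vertex subdivided; $K_4$ with two disjoint edges subdivided; $K_{2,4}$; and three parallel paths of length three. None is all-coherent, by Lemmas~\ref{lem_small} and~\ref{lem_twosum}(\ref{w2}). Conversely, when $W$ is regular, these are the only minors used in the proof of Theorem~\ref{thm_structure}. If $W$ avoids them, then its components are listed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_free}]
The discriminantal arrangement is the product of those of the components, and its chambers correspond to the tilings by parallelotopes. So we may assume that $W$ is listed.

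In type (I) the arrangement is given by (\ref{eq_forms}). Athanasiadis \cite{Ath98} proved that the cone over the arrangement
\[t_i=t_j\quad(i<j),\qquad t_i=t_j+1\quad((i,j)\in G)\]
is free if $G$ is a set of pairs $i<j$ such that $(i,j)\in G$ and $j<h$ imply $(i,h)\in G$. The relation $\prec$ has this property. By a theorem of Bailey (see \cite[Section 1]{STT}), the arrangement $t_i=0$, $t_i=t_j$, $t_i=qt_j$ for $(i,j)\in G$ is then free as well.

We count chambers by the finite field method \cite{Ath96}. For a large prime $x$, a point of $(\Zbb/x)^m$ off the affine arrangement above places $m$ labels at distinct positions on a cycle, so that $i$ never directly follows $j$ when $i\prec j$. The $x-m$ empty positions determine as many gaps. The labels of each path are distributed among these gaps in ordered lists, independently of the other paths. Thus the characteristic polynomial is
\[\chi(x)=\frac{x}{x-m}\prod_{s=1}^l(x-m)(x-m+1)\cdots(x-m+m_s-1).\]
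For $q>1$, replacing $q$ by a primitive root modulo $x$ preserves the intersection lattice, so the characteristic polynomial is $\chi(x-1)$. By Zaslavsky's theorem, the number of tilings by parallelotopes is
\[\frac2L\prod_{s=1}^l\frac{L!}{(L-m_s)!},\qquad\text{where }L=\begin{cases}m+1&\text{if }q=1,\\m+2&\text{if }q>1.\end{cases}\]

In type (II) the arrangement (\ref{eq_line}) is supersolvable, hence free, and it has $2(|C|+m)!/|C|!$ chambers.

In type (III), a direct count of flats gives the following.
\[
\begin{array}{c|l|c}
W&\text{characteristic polynomial}&\text{tilings}\\\hline
U_{3,5}&(x-1)(x^2-9x+21)&62\\
Q_6&(x-1)(x^2-10x+26)&74\\
K_5^-&(x-1)(x-4)(x^2-9x+21)&310\\
K_5&(x-1)(x-4)(x^2-10x+26)&370
\end{array}
\]
The quadratic factors have no real roots. By Terao's factorization theorem \cite{OT}, none of these arrangements is free.
\end{proof}

These counts treat parallel generators as distinct. For $l=2$, dividing by their permutations recovers MacMahon's count of plane partitions in an $m_1\times m_2\times2$ box when $q=1$. When $q>1$, it recovers Elnitsky's count \cite{Elnitsky} for the octagon with sides $(m_1,m_2,1,1)$.

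\begin{thebibliography}{99}

\bibitem{AP} M. Arbo and N. Proudfoot, \emph{Hypertoric varieties and zonotopal tilings}, arXiv:1511.09138.

\bibitem{Ath96} C. A. Athanasiadis, \emph{Characteristic polynomials of subspace arrangements and finite fields}, Adv. Math. 122 (1996), 193--233.

\bibitem{Ath98} C. A. Athanasiadis, \emph{On free deformations of the braid arrangement}, European J. Combin. 19 (1998), 7--18.

\bibitem{BaileyThesis} G. D. Bailey, \emph{Tilings of zonotopes: discriminantal arrangements, oriented matroids, and enumeration}, Ph.D. thesis, University of Minnesota, 1997.

\bibitem{Bailey} G. D. Bailey, \emph{Coherence and enumeration of tilings of 3-zonotopes}, Discrete Comput. Geom. 22 (1999), 119--147.

\bibitem{BS} L. J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. 135 (1992), 527--549.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

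\bibitem{CO} C. R. Coullard and J. G. Oxley, \emph{Extensions of Tutte's wheels-and-whirls theorem}, J. Combin. Theory Ser. B 56 (1992), 130--140.

\bibitem{Dirac} G. A. Dirac, \emph{Some results concerning the structure of graphs}, Canad. Math. Bull. 6 (1963), 183--210.

\bibitem{ER} P. H. Edelman and V. Reiner, \emph{Free arrangements and rhombic tilings}, Discrete Comput. Geom. 15 (1996), 307--340.

\bibitem{EJLM} R. Edman, P. Jiradilok, G. Liu, and T. McConville, \emph{Zonotopes whose cellular strings are all coherent}, arXiv:1801.09140.

\bibitem{Elnitsky} S. Elnitsky, \emph{Rhombic tilings of polygons and classes of reduced words in Coxeter groups}, J. Combin. Theory Ser. A 77 (1997), 193--221.

\bibitem{GP} J. E. Goodman and R. Pollack, \emph{Proof of Gr\"unbaum's conjecture on the stretchability of certain arrangements of pseudolines}, J. Combin. Theory Ser. A 29 (1980), 385--390.

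\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Reiner} V. Reiner, \emph{The generalized Baues problem}, in New Perspectives in Algebraic Combinatorics, MSRI Publ. 38 (1999), 293--336.

\bibitem{RGZ} J. Richter-Gebert and G. M. Ziegler, \emph{Zonotopal tilings and the Bohne--Dress theorem}, Contemp. Math. 178 (1994), 211--232.

\bibitem{SS} D. Scott and P. Suppes, \emph{Foundational aspects of theories of measurement}, J. Symbolic Logic 23 (1958), 113--128.

\bibitem{Seymour77} P. D. Seymour, \emph{A note on the production of matroid minors}, J. Combin. Theory Ser. B 22 (1977), 289--295.

\bibitem{Seymour80} P. D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B 28 (1980), 305--359.

\bibitem{Shi} J.-Y. Shi, \emph{Sign types corresponding to an affine Weyl group}, J. London Math. Soc. 35 (1987), 56--74.

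\bibitem{STT} D. Suyama, M. Torielli, and S. Tsujie, \emph{Freeness of hyperplane arrangements associated with gain graphs}, arXiv:2403.08304.

\end{thebibliography}

\end{document}
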